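\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\w}{\omega}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\roth}{[\w]^{\w}}
\newcommand{\PN}{\mathrm{P}(\w)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\addmen}{\operatorname{add}(\mathrm{Menger})}
\newcommand{\comp}{^{\mathsf{c}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\Cp}{\mathrm{C}_\mathrm{p}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
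\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Menger sets and semifilter trichotomy]{Menger sets, Scheepers sets, and semifilter trichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D20; Secondary: 03E17, 03E35.}
\keywords{Menger property, Scheepers property, additivity number, reaping number, semifilter trichotomy, Ramsey ultrafilter.}

\begin{document}

\begin{abstract}
We prove that there is a real Menger set that is not Scheepers if and only if the additivity number of the Menger property is at most the reaping number. For products, this criterion fails: Semifilter trichotomy is consistent with the existence of two real sets whose finite powers are Menger and whose product is not. This solves a problem of Zdomskyy and three problems of Szewczak, Tsaban, and Zdomskyy.
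\end{abstract}

\maketitle

\section{Introduction}

A topological space is \emph{Menger} if every sequence $\cU_0,\cU_1,\dotsc$ of its open covers admits finite subfamilies $\cF_n\sub\cU_n$ that together cover the space. It is \emph{Scheepers} if the subfamilies can be chosen such that every finite subset of the space lies in one of the unions $\bigcup\cF_n$. A space whose finite powers are Menger is Scheepers~\cite{JMSS}, and Scheepers spaces are Menger. We study these three properties for \emph{sets of reals}, that is, subspaces of the Cantor space. Subsets of the real line give nothing new, since removing the $\sigma$-compact interior leaves a relatively closed zero-dimensional set. For cardinal characteristics of the continuum, we follow Blass~\cite{Blass}.

Szewczak, Tsaban, and Zdomskyy proved that the inequality $\fd\le\fr$ yields a Menger set that is not Scheepers~\cite[Theorem~2.1]{STZ}. If, in addition, $\fd$ is regular, it yields two sets with Menger finite powers and a non-Menger product~\cite[Theorem~2.5]{STZ}. In the other direction, Zdomskyy proved that the Menger and Scheepers properties coincide if $\fu<\fg$~\cite{Z05}, and that products of Menger sets are Menger in the Miller model~\cite{Z18}. These are also the results recorded in the recent account of K{\l}ad\'z-Duda, Szewczak, and Zdomskyy~\cite{KSZ}.

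We determine the exact hypothesis for the first separation. Let $\addmen$ be the least number of Menger sets of reals with a non-Menger union. Then $\fg\le\addmen\le\fd$~\cite{Z05}. We prove that there is a Menger set that is not Scheepers if and only if
\[
\addmen\le\fr
\]
(Theorem~\ref{thm:char}). In particular, there is such a set in the Blass--Shelah model.

The same inequality implies that the Menger property is not preserved by products~\cite[Remark~2.4]{STZ}, and one may expect it to be necessary for that, too. It is not. We construct a model of $\fu<\fg$, and thus of semifilter trichotomy and of $\fr<\addmen$, with two sets whose finite powers are Menger and whose product is not Menger (Theorem~\ref{thm:model}). This answers, in the negative, a question of Zdomskyy~\cite[Question~1.2]{Z18} and three problems of Szewczak, Tsaban, and Zdomskyy~\cite[Problems~4.2--4.4]{STZ}. The sets are analogues of Sierpi\'nski sets, built from bounded eventually different reals (Theorem~\ref{thm:powers}). The main task is to add such reals, along with Miller reals, without destroying an ultrafilter.

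We also remove the regularity assumption from the second theorem mentioned above when $\fd=\fc$ (Theorem~\ref{thm:powers}), and from its consequence for products of Scheepers sets in all cases (Proposition~\ref{prp:singular}). For sets with Menger finite powers, the case where $\fd$ is singular and smaller than $\fc$ remains open.

\section{The main results}

\subsection{Equivalence of the Menger and Scheepers properties}

We regard $\PN$ as the Cantor space, and as a topological group with the symmetric difference $\oplus$. It is the union of the family $\Fin$ of finite sets and the family $\roth$ of infinite sets. An infinite set is identified with its increasing enumeration. We write $x\comp:=\w\sm x$ and $[x\le y]:=\{n:x(n)\le y(n)\}$, and similarly for strict inequalities. All ultrafilters are nonprincipal. For an ultrafilter $U$, the relation $x\le_U y$ means that $[x\le y]\in U$.

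A subset of $\roth$ is \emph{finitely dominating} if the pointwise maxima of its finite subsets form a dominating set. A set of reals is Menger (Scheepers) exactly when none of its continuous images in $\roth$ is dominating (finitely dominating). It is \emph{$U$-Menger} if all these images are $\le_U$-bounded; such sets are Scheepers. The Menger property passes to continuous images and countable unions, and sets of cardinality less than $\fd$ are Scheepers. See~\cite[Section~2]{STZ} for references. If all bounded subsets of a set $X\sub\roth$ have cardinality less than $\fd$, then $X\cup\Fin$ is Menger~\cite[Corollary~2.4]{ST}.

\begin{thm}\label{thm:char}
The following assertions are equivalent.
\begin{enumerate}
\item Every Menger set of reals is Scheepers.
\item $\fr<\addmen$.
\item For some ultrafilter $U$, every Menger set of reals is $U$-Menger.
\end{enumerate}
\end{thm}

The proof uses two lemmata and Aubrey's inequality $\min\{\fu,\fd\}\le\fr$~\cite{Aubrey}. The first lemma is essentially known (cf.~\cite{MTZ,KSZ}), and the second is a variation on~\cite[Lemma~2.9]{STZ}. Call a set $Y\sub\roth$ \emph{narrow} if there are fewer than $\fd$ functions such that each element of $Y$ is dominated by one of them.

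\begin{lem}\label{lem:narrow}
Let $U$ be an ultrafilter with a base of cardinality less than $\fd$, and $f\in\w^\w$ be nondecreasing and unbounded. A set $Y\sub\roth$ is narrow if and only if the set $\{y\circ f:y\in Y\}$ is $\le_U$-bounded.
\end{lem}

\begin{proof}
Below, $B$ ranges over the base. Let $D\sub\roth$ witness that $Y$ is narrow. Take $b\in\roth$ that is dominated by none of the functions $d\circ f\circ B$, for $d\in D$. For all $d$ and $B$, we have $d(f(B(n)))<b(n)\le b(B(n))$ for infinitely many $n$. Thus, the set $[d\circ f<b]$ meets every set $B$, and belongs to $U$. It follows that $y\circ f\le_U b$ for all $y\in Y$.

Conversely, if $B\sub[y\circ f\le b]$, then $y(n)\le b(\min\{k\in B:f(k)\ge n\})$ for all $n$. For a fixed function $b$, there are fewer than $\fd$ such bounds.
\end{proof}

\begin{lem}\label{lem:step}
Let $U$ be an ultrafilter with a base of cardinality less than $\fd$, and $Y\sub\roth$ be $\le_U$-unbounded. For each $d\in\roth$, there are $y\in Y$ and an infinite, coinfinite set $x$ such that $d\le_U x$ and $d\le\max\{y,x\comp\}$.
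\end{lem}

\begin{proof}
Let $t(0):=0$, $t(n+1):=d(t(n))+1$, and $I_n:=[t(n),t(n+1))$. For $k\in I_n$, we have $d(k)<t(n+2)$. Consequently, a set $a\in\roth$ disjoint from $I_n\cup I_{n+1}$ satisfies $d(k)<a(k)$ for all $k\in I_n$.

For $n\ge1$ and $k\in I_n$, put $f(k):=t(n-1)$, and let $f$ vanish on $I_0$. Apply Lemma~\ref{lem:narrow} first to the identity, and then to $f$. We see that $Y$ is not narrow, and that $\{y\circ f:y\in Y\}$ is $\le_U$-unbounded. Thus, there are $y\in Y$ and a set $E$ of positive integers such that
\[
\bigcup_{n\in E}I_n\in U,\quad\text{and}\quad y(t(n-1))\ge t(n+3)\text{ for all }n\in E.
\]
We may assume that $E$ lies in one residue class modulo $3$. Define $x$ by $x\comp:=\bigcup_{n\in E}(I_n\cup I_{n+1})$. Then $d<x$ on $I_n$ for all $n\in E$, and thus $d\le_U x$.

Let $k\in I_m$. If $|m-n|\le1$ for some $n\in E$, then $y(k)\ge y(t(n-1))\ge t(m+2)>d(k)$. Otherwise, $x\comp$ is disjoint from $I_m\cup I_{m+1}$, and $x\comp(k)>d(k)$.
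\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
$(2)\Rightarrow(3)$. Since $\fr<\fd$, Aubrey's inequality provides an ultrafilter $U$ with a base of cardinality $\fr$. Let $Y\sub\roth$ be Menger. The set of all functions $y\circ B$, for $y\in Y$ and $B$ in the base, is a union of $\fr$ continuous images of $Y$. It is therefore Menger, and some $b\in\roth$ is dominated by none of its elements. As in Lemma~\ref{lem:narrow}, we have $y\le_U b$ for all $y\in Y$.

$(3)\Rightarrow(1)$. Every $U$-Menger set is Scheepers.

$(1)\Rightarrow(2)$. Assume that $\addmen\le\fr$. If $\fd\le\fr$, then (1) fails~\cite[Theorem~2.1]{STZ}. Assume that $\fr<\fd$, and take an ultrafilter $U$ with a base of cardinality less than $\fd$. By Lemma~\ref{lem:narrow}, any fewer than $\fd$ functions have a common $\le_U$-bound. Since $\addmen<\fd$, some dominating set is a union of fewer than $\fd$ Menger subsets of $\roth$. One of them, say $Y$, is $\le_U$-unbounded.

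Let $\{e_\alpha:\alpha<\fd\}$ be dominating. For each $\alpha<\fd$, take $d_\alpha\in\roth$ such that $e_\alpha\le d_\alpha$ and $[e_\beta<d_\alpha]\in U$ for all $\beta\le\alpha$. Let $x_\alpha$ and $y_\alpha\in Y$ be provided by Lemma~\ref{lem:step} for $d_\alpha$. If $x_\alpha\le^* e_\beta$, then $\alpha<\beta$. Thus, the set $X:=\{x_\alpha:\alpha<\fd\}\cup\Fin$ is Menger, and so is the set $Y\cup\{x\comp:x\in X\}\sub\roth$. Since $e_\alpha\le\max\{y_\alpha,x_\alpha\comp\}$ for all $\alpha$, the latter set is finitely dominating, and is not Scheepers.
\end{proof}

In the Blass--Shelah model~\cite{BS89}, we have $\addmen=\fr<\fd$~\cite[Lemma~2.17]{STZ}. This settles a question raised in~\cite[Section~4]{STZ}.

\begin{cor}
In the Blass--Shelah model, there is a Menger set of reals that is not Scheepers.\qed
\end{cor}

\subsection{Sets with Menger finite powers}

Two sequences are \emph{eventually different} if they agree in only finitely many places. Let $\ED$ be the following statement: There are nonempty finite sets $K_0,K_1,\dotsc$ such that, for every subset of $\prod_lK_l$ of cardinality less than $\fc$, some element of $\prod_lK_l$ is eventually different from all its members.

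\begin{thm}\label{thm:powers}
Assume that $\fd=\fc$.
\begin{enumerate}
\item If $\fd\le\fr$, then there are two sets of reals with Menger finite powers, whose union is not Scheepers and whose product is not Menger.
\item If $\ED$ holds, then there are sets $X,Y\sub\PN$ with Menger finite powers such that $X\oplus Y=\roth$. In particular, the product $X\times Y$ is not Menger.
\end{enumerate}
\end{thm}

Both items come from one construction, modeled on the constructions of Luzin and Sierpi\'nski sets with large sums~\cite{JMSS,SchT}. A \emph{gauge} is an increasing sequence $\cP_0\sub\cP_1\sub\dotsb$ of families of nonempty compact subsets of $\PN$, each closed under compact supersets and under intersections of decreasing sequences. A compact set is \emph{fat} if it belongs to some family $\cP_n$, and \emph{thin} otherwise. List as $\{E_\beta:\beta<\fc\}$ all closed subsets of the spaces $\PN^{k+1}$, for $k\in\w$. For $E\sub\PN^{k+1}$ and $z\in\PN^k$, let $E(z):=\{x:(z,x)\in E\}$.

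\begin{lem}\label{lem:generic}
Assume that $\fd=\fc$, and fix a gauge. Let $X=Q\cup\{x_\alpha:\alpha<\fc\}$, where $Q$ is countable. Assume that:
\begin{enumerate}
\item[(a)] The set $X$ meets every fat set.
\item[(b)] The point $x_\alpha$ lies in no thin set of the form $E_\beta(z)$, where $\beta\le\alpha$ and $z$ is a tuple from $X_\alpha:=Q\cup\{x_\gamma:\gamma<\alpha\}$.
\end{enumerate}
Then all finite powers of $X$ are Menger.
\end{lem}

\begin{proof}
Assume that $X^k$ is Menger; this is trivial for $k=0$. Let
\[
\Delta:=\{(z,x_\alpha):\alpha<\fc,\ z\in (X_\alpha)^k\}.
\]
The space $X^{k+1}$ is the union of $Q^{k+1}$, finitely many copies of $X^k$ (the tuples with a repeated entry), and the images of $\Delta$ under the permutations of coordinates. Thus, given covers $\cU_0,\cU_1,\dotsc$ of $X^{k+1}$ by open subsets of $\PN^{k+1}$, it suffices to cover $\Delta$ by finite subfamilies.

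Write $\bigcup\cU_n$ as an increasing union of clopen sets $O_{n,m}$, for $m\in\w$. Each of them is covered by finitely many members of $\cU_n$. Fix $z\in X^k$ and $n$. The compact sets $\PN\sm O_{n,m}(z)$ decrease with $m$, and their intersection is disjoint from $X$. By (a), one of them is not in $\cP_n$. Let $\Phi(z)(n)$ be the first such $m$. The sections of a clopen set are locally constant, and thus the map $\Phi\colon X^k\to\w^\w$ is continuous. Since $X^k$ is Menger, there is $g\in\w^\w$ such that $[\Phi(z)\le g]$ is infinite for all $z\in X^k$.

The complement of $\bigcup_nO_{n,g(n)}$ is a set $E_\beta$. For each $z\in X^k$, we have $E_\beta(z)\notin\cP_n$ for infinitely many $n$, so that $E_\beta(z)$ is thin. By (b), we have $\Delta\cap E_\beta\sub (X_\beta)^{k+1}$. The last set has cardinality less than $\fd$, and further finite subfamilies cover it.
\end{proof}

We define the gauge for item (2). Let the sets $K_l$ witness $\ED$. Discarding finitely many, assume that $|K_l|\ge2$ for all $l$. By recursion on $m$, and for each $m$ by downward recursion on $r\le m$, choose pairwise disjoint finite sets $J_{m,r}\sub\w$, and groups $\Gamma_m$ that are finite powers of $\mathbb{Z}_2$, such that
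\[
|J_{m,r}|\ge w_{m,r+1}\prod_{i<m}|\Gamma_i|\quad\text{and}\quad|\Gamma_m|\ge w_{m,0},
\]
where $w_{m,r}:=\prod_{l\in J_{m,r}}|K_l|$ for $r\le m$, and $w_{m,m+1}:=1$. Then $w_{m,r}>w_{m,r+1}$. Identify the group $\PN$ with $\prod_m\Gamma_m$. Trees are nonempty and, unless they are finite, have no terminal nodes. Let $\cP_r$ consist of the compact sets that contain all branches of some tree in which every node of length $m\ge r$ has at least $w_{m,r}$ immediate successors. These trees form a compact space, and thus we obtain a gauge. It is translation invariant, and singletons are thin.

\begin{lem}\label{lem:cover}
For this gauge, no fat set is covered by fewer than $\fc$ thin sets.
\end{lem}

\begin{proof}
Let $F\in\cP_r$. Take a tree $T$, with branches in $F$, in which every node $s$ of length $m\ge r$ has exactly $w_{m,r}$ immediate successors. Label the successors of each such node bijectively by the elements of $W_m:=\prod_{l\in J_{m,r}}K_l$.

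Let $L$ be a thin set, and $R$ be the set of initial segments of its elements. For $s\in R$ of length greater than $r$, consider the finite trees in $R$ above $s$, with all terminal nodes of the same length, whose nonterminal nodes of length $m$ have at least $w_{m,r+1}$ immediate successors. Their heights are bounded, since otherwise $L\in\cP_{|s|}$ by compactness. Let $\rk(s)$ be the maximal height. Call an immediate successor $t\in R$ of $s$ \emph{marked} if $\rk(t)\ge\rk(s)$. A node of length $m$ has fewer than $w_{m,r+1}$ marked successors. Since ranks cannot decrease forever, each element of $L$ has infinitely many marked initial segments.

For $m>r$, let $S_m\sub W_m$ be the set of labels of the marked nodes of $T$ of length $m+1$. Then $|S_m|\le|J_{m,r}|$. Thus, there is $y_L\in\prod_lK_l$ that agrees with each element of each set $S_m$ in at least one coordinate. (This device is due to Bartoszy\'nski; see~\cite[Section~2.4]{BJ}.)

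Given fewer than $\fc$ thin sets $L$, take $y$ eventually different from all $y_L$. Consider a branch of $T$ whose labels are $y\rest J_{m,r}$, for $m\ge r$. For each of the sets $L$, it has only finitely many marked initial segments, and thus it is not in $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
(1) Let $\cP_n$ consist of the compact sets that contain a subset of $n$, and let $Q:=\Fin$. Then (a) is automatic, and thin sets are bounded subsets of $\roth$. Given fewer than $\min\{\fd,\fr\}$ functions and $d\in\roth$, there are infinite, coinfinite sets $x,y$, dominated by none of these functions, such that $d\le^*\max\{x\comp,y\comp\}$~\cite[Lemma~2.2]{STZ}. Let $\roth=\{d_\alpha:\alpha<\fc\}$. We may thus recursively choose infinite, coinfinite sets $x_\alpha,y_\alpha$ such that both sequences satisfy (b), and $d_\alpha\le^*\max\{x_\alpha\comp,y_\alpha\comp\}$. By Lemma~\ref{lem:generic}, the sets $X:=\Fin\cup\{x_\alpha:\alpha<\fc\}$ and $Y:=\Fin\cup\{y_\alpha:\alpha<\fc\}$ have Menger finite powers. Complementation maps $X\cup Y$ onto a finitely dominating set, and the map $(x,y)\mapsto\max\{x\comp,y\comp\}$ sends $X\times Y$ onto a dominating set.

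(2) Use the gauge of Lemma~\ref{lem:cover}, with $Q:=\emptyset$. List as $(F_\alpha,a_\alpha)$, for $\alpha<\fc$, all pairs of a fat set and an element of $\roth$. Recursively choose $x_\alpha\in F_\alpha$ and put $y_\alpha:=x_\alpha\oplus a_\alpha$, such that both sequences satisfy (b), and
\[
x_\alpha\oplus y_\beta,\ x_\beta\oplus y_\alpha\notin\Fin\quad\text{for all }\beta<\alpha.
\]
These requirements ask that $x_\alpha$ avoid fewer than $\fc$ thin sets, which is possible by Lemma~\ref{lem:cover}. Let $X:=\{x_\alpha:\alpha<\fc\}$ and $Y:=\{y_\alpha:\alpha<\fc\}$. Then $X\oplus Y=\roth$, and $X$ meets every fat set. So does $Y$: For a fat set $F$, there is $\alpha$ with $F_\alpha=F\oplus a_\alpha$, and then $y_\alpha\in F$. Apply Lemma~\ref{lem:generic}.
\end{proof}

\subsection{A partition property of Ramsey ultrafilters}

An ultrafilter $U$ is \emph{Ramsey} if it is a P-point and, for every partition of $\w$ into finite intervals, some member of $U$ meets each interval at most once. In this case, given sets $A_s\in U$ indexed by the finite sequences $s$, there are $j_0<j_1<\dotsb$ such that $j_n\in A_{(j_0,\dotsc,j_{n-1})}$ for all $n$, and $\{j_n:n\in\w\}\in U$~\cite[Section~4.5]{BJ}.

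Let $N_0:=4$ and $N_{t+1}:=2^{N_t^2}$. A natural number is identified with the set of its predecessors. A \emph{ladder} is a sequence of intervals $[u_n,v_n]$ in $\w$ such that $u_n\le v_n<u_{n+1}$ for all $n$, and $v_n-u_n\to\infty$.

\begin{defn}
A family $U\sub\roth$ \emph{homogenizes} a ladder $([u_n,v_n])_n$ if, for every finite set $C$ and all continuous maps $c_j\colon\prod_nN_{v_n}\to C$, for $j\in\w$, there are $A\in U$ and sets $H_n\sub N_{v_n}$ with $|H_n|=N_{u_n}$ such that the maps $c_j$, for $j\in A$, coincide on $\prod_nH_n$.
\end{defn}

Put $\pi_n:=\prod_{i<n}N_{v_i}$. A map on $\prod_nN_{v_n}$ with values in $C$ can be viewed as a map on $\prod_{n\ge l}N_{v_n}$ with values in $C^{\pi_l}$. Thus, if $U$ homogenizes the tail $([u_n,v_n])_{n\ge l}$, then it homogenizes the entire ladder, and the first $l$ factors need not be shrunk. This passage to a tail preserves the quantity $\pi_n\log_2|C|$ attached to each remaining interval. Since $\pi_n\le N_{v_{n-1}}^2$ and $N_{u_n}\ge2^{N_{v_{n-1}}^2}$, when verifying the definition we may assume that
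\begin{equation}\label{eq:normal}
v_n-u_n\ge3\quad\text{and}\quad(n+1)\pi_n\log_2|C|\le N_{u_n}\quad\text{for all }n.
\end{equation}

The next lemma is an ultrafilter version of a partition theorem of Di Prisco, Llopis, and Todorcevic~\cite{DLT}. We prove it by a density argument, in the spirit of Todorcevic and Tyros~\cite{TT}. The lengths of the intervals need not tend to infinity here.

\begin{lem}\label{lem:ramsey}
Let $U$ be a Ramsey ultrafilter, $u_n<v_n<u_{n+1}$ for all $n$, and $|C|\le2^{N_{u_0}}$. For all continuous maps $c_j\colon\prod_nN_{v_n}\to C$, there are $A\in U$ and $H_n\sub N_{v_n}$ with $|H_n|=N_{u_n}$ such that the maps $c_j$, for $j\in A$, coincide on $\prod_nH_n$. In particular, $U$ homogenizes every ladder.
\end{lem}

\begin{proof}
Write $m_n:=N_{u_n}$ and $s_n:=N_{v_n}$. Then $s_n\ge m_n2^{2m_n+2}$ and $m_{n+1}\ge2s_n$. Let $\mu$ denote the uniform product measure on each space $\Omega_n:=\prod_{i\ge n}s_i$. We say that a statement holds for \emph{most} $j$ if it holds on a set in $U$. There is $e\in C$ such that the sets $D_j^0:=c_j^{-1}(e)$ have measure at least $2^{-m_0}$ for most $j$.

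Suppose that clopen sets $D^n_j\sub\Omega_n$ have been defined, with measure at least $\delta:=2^{-m_n}$ for most $j$. Let $f$ be the weak limit along $U$ of their characteristic functions in $L^2(\mu)$. Then
\[
\lim_{i\to U}\lim_{j\to U}\mu(D^n_i\cap D^n_j)=\int f^2\,d\mu\ge\Bigl(\int f\,d\mu\Bigr)^2\ge\delta^2.
\]
Thus, most numbers $j_n$ have the property that $\mu(D^n_{j_n}\cap D^n_j)\ge\delta^2/2$ for most $j$. Fix such $j_n$ and $j$. The points $y\in\Omega_{n+1}$ for which the set $\{v<s_n:(v,y)\in D^n_{j_n}\cap D^n_j\}$ has at least $\delta^2s_n/4\ge m_n$ elements form a set of measure at least $\delta^2/4$. Hence, for some $H\sub s_n$ with $|H|=m_n$, the set
\[
\{y\in\Omega_{n+1}:H\times\{y\}\sub D^n_{j_n}\cap D^n_j\}
\]
has measure at least $2^{-s_n}\delta^2/4\ge2^{-m_{n+1}}$. One set $H=H_n$ works for most $j$. For every $j$, let $D^{n+1}_j$ be the displayed set, with $H=H_n$.

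At each step, the permitted numbers $j_n$ form a set in $U$ determined by the earlier choices. We may therefore arrange that $A:=\{j_n:n\in\w\}\in U$. By induction,
\[
H_0\times\dotsb\times H_n\times D^{n+1}_j\sub D^0_{j_0}\cap\dotsb\cap D^0_{j_n}\cap D^0_j
\]
for all $n$ and $j$. For each $n$, some set $D^{n+1}_j$ is nonempty. As the sets $D^0_j$ are closed, we have $\prod_nH_n\sub D^0_j$ for all $j\in A$. The last assertion follows from~\eqref{eq:normal}.
\end{proof}

\subsection{Products of Menger sets under semifilter trichotomy}

\begin{thm}\label{thm:model}
It is consistent, relative to ZFC, that $\aleph_1=\fu<\fg=\fd=\fc=\aleph_2$ and $\ED$ holds. Consequently, the inequality $\fu<\fg$ is consistent with the existence of two sets of reals with Menger finite powers and a non-Menger product.
\end{thm}

We alternate two forcing notions. The conditions of \emph{Miller forcing} are the trees of finite increasing sequences in which every node extends to a splitting node, and every splitting node has infinitely many immediate successors. It is proper, adds an unbounded real, and preserves P-points~\cite{Miller}.

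For the second notion, let $k_n:=N_{n^2}$ and $K_l:=k_{(l+1)^2}$. Consider subtrees $T$ of $\bigcup_l\prod_{i<l}K_i$. The \emph{norm} of a set $S\sub K_l$ is the largest $r\ge1$ with $|S|\ge k_{l^2+r}$, or $0$ if there is none. The norm of a node of $T$ is that of its set of immediate successors. Let $\bbQ$ consist of the trees $T$ in which the minimal norm of a node of length $l$ tends to infinity with $l$, ordered by inclusion. We write $T_t$ for the tree of nodes comparable with $t$.

The forcing $\bbQ$ is a variant of $\mathbf{PT}_{f,g}$~\cite[Section~7.3]{BJ}. Preservation of Ramsey ultrafilters by related tree forcings was proved by Ros{\l}anowski and Shelah~\cite[Section~6.3]{RS}, and recently by Mej\'ia and Ramos-Garc\'ia~\cite{MR}, whose iteration adds no unbounded reals. In our iteration, the ultrafilter ceases to be Ramsey at the first step. We show that it keeps homogenizing the ladders of the ground model, and that this suffices. That some selectivity survives Miller forcing was discovered by Bartoszy\'nski and Shelah~\cite{BaSh}; see also Cancino-Manr\'iquez~\cite{Cancino}.

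The following lemma is standard. We include a proof for our choice of norms.

\begin{lem}\label{lem:Q}
The forcing $\bbQ$ is proper, and its generic branch is eventually different from all ground model elements of $\prod_lK_l$. Given names $\dot\tau_j$ for natural numbers, the conditions $T$ with the following property are dense: For each $j$, there is a level of $T$ such that $T_t$ decides $\dot\tau_j$ for all nodes $t$ of that level.
\end{lem}

\begin{proof}
Let $D$ be dense and open, and $r\ge1$. Assume that all nodes of $T$ of length at least $l$ have norm greater than $r$. Call such a node $t$ \emph{good} if there is a condition $S\sub T_t$ in which $t$ and its extensions have norm at least $r$, and $S_s\in D$ for all nodes $s$ of some level. If the good successors of $t$ form a set of norm at least $r$, then $t$ is good. Hence, at least half of the successors of a bad node are bad, and keeping only those lowers the norm by at most one. If there were a bad node, the bad nodes above it would thus provide a condition. An extension of this condition in $D$ has a node, extending the given one, from which on all norms are at least $r$. That node is good, a contradiction.

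Thus, there is $T'\le T$ with the same nodes of length $l$, with norms at least $r$ from level $l$ on, and with $T'_t\in D$ for all nodes $t$ of some level. Apply this successively to dense open sets $D_1,D_2,\dotsc$, with $r=1,2,\dotsc$, each time taking $l$ above the levels used earlier. The intersection of the resulting trees is a condition. This proves the last assertion and, when each step is carried out in a countable elementary submodel, properness. Finally, one successor can be removed from every node of positive norm at the cost of one unit of norm. This yields eventual difference.
\end{proof}

Let $V$ satisfy the Continuum Hypothesis, and $U\in V$ be a Ramsey ultrafilter. Let $\langle\bbP_\alpha:\alpha\le\w_2\rangle$ be the countable support iteration that uses Miller forcing at even stages, including the limit ones, and $\bbQ$ at odd stages. Let $V_\alpha$ be the extension by $\bbP_\alpha$. The letter $U$ always denotes the family of ground model sets.

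Say that $V_\alpha$ is \emph{good} if, in $V_\alpha$, the family $U$ homogenizes every ladder that belongs to $V$. Taking constant maps $c_j$, we see that $U$ generates an ultrafilter in a good model. By properness, this ultrafilter is a P-point.

\begin{lem}\label{lem:Qstep}
If $\alpha$ is odd and $V_\alpha$ is good, then $V_{\alpha+1}$ is good.
\end{lem}

\begin{proof}
Let $([u_n,v_n])_n\in V$ be a ladder, and $L_n:=[n^2+1,(n+1)^2]$. In $V$, partition $\w$ into consecutive intervals $I_m=[u'_m,v'_m]$, whose lengths tend to infinity so slowly that all but finitely many of the intervals $[u_n,v_n]$ and $L_n$ contain two consecutive intervals $I_m$. Passing to a tail, assume that this holds for all intervals $[u_n,v_n]$. Choose even numbers $e(n)$ with $I_{e(n)}\sub[u_n,v_n]$.

Work in $V_\alpha$. Let $C$ be finite, and let $T\in\bbQ$ force that $\dot c_j\colon\prod_nN_{v_n}\to C$ are continuous. Such a map is coded by a natural number. By Lemma~\ref{lem:Q}, we may assume that each $\dot c_j$ is decided at some level of $T$. Let $r_l$ be the minimal norm at level $l$ of $T$. For some $l_0$ and all $l\ge l_0$, we have $1\le r_l\le 2l+1$, and there is an odd number $o(l)$ with $I_{o(l)}\sub L_{l^2+r_l-1}$. The numbers $o(l)$ are distinct, and
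\[
k_{l^2+r_l-1}\le N_{u'_{o(l)}}\le N_{v'_{o(l)}}\le k_{l^2+r_l}.
\]
Shrink $T$ such that it has one node of length $l_0$, and each node of length $l\ge l_0$ has exactly $N_{v'_{o(l)}}$ immediate successors. Labeling the successors, identify the set of branches with $\prod_{l\ge l_0}N_{v'_{o(l)}}$.

For a branch $x$ and $y\in\prod_nN_{v'_{e(n)}}\sub\prod_nN_{v_n}$, let $c_j(x,y)$ be the value at $y$ of the map that the initial segments of $x$ decide for $\dot c_j$. Adding dummy coordinates, view $c_j$ as a continuous map on $\prod_mN_{v'_m}$. Since $V_\alpha$ is good, there are $A\in U$ and sets $H_m$ of cardinality $N_{u'_m}$ such that the maps $c_j$, for $j\in A$, coincide on $\prod_mH_m$. The subtree of $T$ with branches $\prod_{l\ge l_0}H_{o(l)}$ has norms at least $r_l-1$ at level $l\ge l_0$. It is therefore a condition, and it forces that the maps $\dot c_j$, for $j\in A$, coincide on $\prod_nH_{e(n)}$. Finally, $|H_{e(n)}|\ge N_{u_n}$ for all $n$.
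\end{proof}

At the remaining stages, we homogenize in two steps: first within finite blocks, and then across the blocks. Fix a ladder in $V$ and a set $C$ satisfying~\eqref{eq:normal}, and let $S_n:=N_{v_n-1}$. Let $Z$ be the compact space of all sequences $z=(c_j)_j$ of maps $c_j\colon\prod_{n<j}S_n\to C$. We also view each $c_j$ as a map on longer products. Let $z\in Z$, $g\in\w^\w$, and $h\in\roth$. A triple $(l,b,a)$, with $l<b$ and $a\sub[l,b)$, is \emph{admissible} for $z,g,h$ if $a$ is empty, or the following conditions hold.
\begin{enumerate}
\item[(i)] $g(l)<\min a$ and $h\cap[\min a,\max a]=\emptyset$.
\item[(ii)] There are sets $H_n\sub S_n$ with $|H_n|=N_{u_n+1}$, for $l\le n<b$, such that the maps $c_j$, for $j\in a$, coincide on $\prod_{n<l}S_n\times\prod_{l\le n<b}H_n$.
\end{enumerate}
Admissibility is preserved when $a$ shrinks, and (ii) depends only on $z\rest b$. Homogenizing the ladder $([u_n+1,v_n-1])_{n\ge l}$, we obtain:
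\begin{enumerate}
\item[($*$)] If $z$ belongs to a good model and $l\in\w$, then there is $A\in U$ such that $(l,b,A\cap[l,b))$ satisfies (ii) for all $b>l$.
\end{enumerate}

Say that $V_\alpha$ has the \emph{block property} if $U$ generates a P-point in $V_\alpha$, and there is $h\in\roth\cap V_\alpha$ with the following property. For every ladder and set $C$ as above, and all $z,g\in V_\alpha$, there are $A\in U$ and $0=l_0<l_1<\dotsb$ in $V_\alpha$ such that all triples $(l_r,l_{r+1},A\cap[l_r,l_{r+1}))$ are admissible for $z,g,h$. We call the nonempty sets $A\cap[l_r,l_{r+1})$ \emph{blocks}.

\begin{lem}\label{lem:block}
If $V_\alpha$ has the block property, then it is good.
\end{lem}

\begin{proof}
Work in $V_\alpha$. Let $\varphi(j):=|h\cap[0,j]|$, and let $U'$ be the image under $\varphi$ of the ultrafilter generated by $U$. Then $U'$ is a P-point. By (i), the map $\varphi$ is constant on blocks. Given a partition of $\w$ into finite intervals, choose $g$ such that $\varphi(l)$ and $\varphi(j)$ lie in different intervals whenever $j>g(l)$. For this $g$ and any $z$, the values of $\varphi$ on distinct blocks lie in distinct intervals, by (i). Thus, $\varphi[A]$ meets each interval at most once, and $U'$ is Ramsey.

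Now fix a ladder in $V$ and a set $C$ satisfying~\eqref{eq:normal}, and continuous maps $c_j\colon\prod_nN_{v_n}\to C$. We first shrink the factors such that each $c_j$ depends only on the coordinates below $j$. Treat $j=0,1,\dotsc$ in turn. The map $c_j$ depends on finitely many coordinates. Proceed downward, from the last of them to the coordinate $j$. At the coordinate $n$, sort the points of the current factor according to the map they induce on the product of the earlier factors, and keep a largest class. There are at most $|C|^{\pi_n}$ classes, and the $n$-th factor is shrunk at most $n+1$ times altogether. By~\eqref{eq:normal}, at least $N_{v_n}/2^{N_{u_n}}\ge N_{v_n-1}$ points remain. After shrinking further and relabeling, the factors are the sets $S_n$, and $z:=(c_j)_j\in Z$.

Apply the block property to $z$ and a function $g$ with $h\cap(l,g(l)]\neq\emptyset$ for all $l$. Then $\varphi$ takes distinct values on distinct blocks. Collect the sets $H_n$ from (ii), and choose arbitrary sets $H_n\sub S_n$ of cardinality $N_{u_n+1}$ where the interval $[l_r,l_{r+1})$ misses $A$. For $j\in A$, the restriction of $c_j$ to $\prod_nH_n$ depends only on $\varphi(j)$. Denote it by $c'_{\varphi(j)}$, and let $c'_i$ be constant for $i\notin\varphi[A]$. Apply Lemma~\ref{lem:ramsey} to $U'$, the intervals $[u_n,u_n+1]$, and the maps $c'_i$. We obtain $E\in U'$ and $H'_n\sub H_n$ of cardinality $N_{u_n}$. The maps $c_j$, for $j\in A\cap\varphi^{-1}[E]$, coincide on $\prod_nH'_n$, and this set of indices contains a member of $U$.
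\end{proof}

The next two proofs use a familiar property of P-points.
\begin{enumerate}
\item[($**$)] Assume that $U$ generates a P-point, and $A_b\in U$ for all $b$ in an infinite set $L\sub\w$. Then there is $A\in U$ such that $A\sm b\sub A_b$ for infinitely many $b\in L$.
\end{enumerate}
Indeed, take $A'\in U$ almost contained in all $A_b$, and $b_0<b_1<\dotsb$ in $L$ with $A'\sm b_{r+1}\sub A_{b_r}$. Some $A\sub A'$ in $U$ misses the intervals $[b_r,b_{r+1})$ for all even $r$, or for all odd $r$. Note that every set almost contained in $A$ also satisfies the conclusion of~($**$).

\begin{lem}\label{lem:Miller}
If $\alpha$ is even and $V_\alpha$ is good, then $V_{\alpha+1}$ has the block property.
\end{lem}

\begin{proof}
Miller forcing preserves P-points. Work in $V_\alpha$. Let $\dot h$ name the range of the Miller real, and fix names $\dot z$ and $\dot g$. Admissibility refers to these three names.

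We claim that, for each condition $p$ and each $l$, there are $q\le p$ with stem $s$, a set $A\in U$, and distinct numbers $b_i>l$, indexed by the immediate successors $s^\frown i$ in $q$, such that $q_{s^\frown i}$ forces that $(l,b_i,A\cap[l,b_i))$ is admissible.

We may assume that $p$ decides $\dot g(l)$. Let $s$ be its stem. For each $s^\frown i\in p$, take $p^i\le p_{s^\frown i}$ and $z^i\in Z$ such that $p^i$ forces $\dot z\rest i=z^i\rest i$. By compactness, there are $z^*\in Z$, an infinite set $I$ of these indices, and distinct numbers $b_i\in(l,i]$, such that $z^i\rest b_i=z^*\rest b_i$ for all $i\in I$. Take $A$ from ($*$) for $z^*$ and $l$, with $\min A$ above the value of $\dot g(l)$ and the entries of $s$. The condition $p^i$ forces that the elements of $\dot h$ below $i$ are the entries of $s$. Thus, $q:=\bigcup_{i\in I}p^i$ is as claimed.

Given a condition $p$, apply the claim with $l=0$, then apply it to each $q_{s^\frown i}$ with $l=b_i$, and so on. The stems obtained in this way generate a condition $q\le p$. Each splitting node $s$ of $q$ carries a number $l_s$ and a set $A_s\in U$, and the number at the stem is $0$. As $t$ ranges over the next splitting nodes above $s$, the numbers $l_t>l_s$ are distinct, and $q_t$ forces that $(l_s,l_t,A_s\cap[l_s,l_t))$ is admissible.

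Apply ($**$) at each splitting node, and take a pseudointersection in $U$ of the resulting sets. We obtain $B\in U$ such that each splitting node has infinitely many next splitting nodes $t$ with $B\sm l_t\sub A_t$. We may assume that $B$ is contained in the set attached to the stem. Keeping only the stem and these nodes $t$, we obtain a condition. It forces that $B$ and the numbers $l_s$ along the generic branch are as required.
\end{proof}

For limit stages, we follow the pattern of the proof of the Blass--Shelah preservation theorem, and we also use the theorem itself: If $U$ generates a P-point at all stages below a limit stage of a countable support iteration of proper forcings, then it does so at that stage~\cite[Theorem~4.1]{BS87}. We also need the Properness Extension Lemma~\cite[Lemma~2.8]{Abraham}, which is the following statement. Let $M$ be a countable elementary submodel of a large $H(\theta)$, containing the iteration and ordinals $\beta<\gamma$. Assume that $q\in\bbP_\beta$ is $M$-generic and forces that $\dot p\in\bbP_\gamma\cap M$ and $\dot p\rest\beta$ is in the generic filter. Then some $M$-generic $q'\in\bbP_\gamma$ with $q'\rest\beta=q$ forces $\dot p$ into the generic filter.

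\begin{lem}\label{lem:limit}
Let $\delta<\w_2$ be a limit ordinal of countable cofinality. If $V_\alpha$ is good for all $\alpha<\delta$, then $V_\delta$ has the block property.
\end{lem}

\begin{proof}
By the Blass--Shelah theorem, $U$ generates a P-point in $V_\delta$. Let $0=\delta_0<\delta_1<\dotsb$ be even ordinals cofinal in $\delta$. Let $\dot h$ name an element of $\roth$ that dominates the Miller reals added at the stages $\delta_n$. Fix names $\dot z$ and $\dot g$. Write $G_n$ for the generic filter on $\bbP_{\delta_n}$, and $\bbP/G_n:=\{p\in\bbP_\delta:p\rest\delta_n\in G_n\}$.

In $V[G_n]$, let $p\in\bbP/G_n$ and $l\in\w$. Say that a set $A\in U$ \emph{serves} $(p,l)$ if, for every $b>l$, some extension of $p$ in $\bbP/G_n$ forces that $(l,b,A\cap[l,b))$ is admissible for $\dot z,\dot g,\dot h$.

We claim that every pair $(p,l)$ is served by some set. We may assume that $p$ decides $\dot g(l)$. There is a number $i$, above $l$ and this value, such that for every $b$ some $p^b\le p$ in $\bbP/G_n$ forces $\dot h\cap[i,b)=\emptyset$. Otherwise, $p$ would force that $\dot h$ meets $[i,f(i))$ for all large $i$, for a function $f\in V[G_n]$. Then $\dot h$ would be dominated by a function in $V[G_n]$, contrary to its choice. We may assume that $p^b$ decides $\dot z\rest b$. By compactness, replacing the conditions $p^b$ by ones with larger indices, we may assume that there is $z^*\in Z\cap V[G_n]$ such that each $p^b$ forces $\dot z\rest b=z^*\rest b$. A set $A$ from ($*$) for $z^*$ and $l$, with $\min A\ge i$, serves $(p,l)$.

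Fix $p\in\bbP_\delta$, and a countable elementary submodel $M$ containing all these objects. Let $A_0\in U\cap M$ serve $(p,0)$ in $V$. Take $B\in U$ that is contained in $A_0$ and almost contained in every member of $U\cap M$. We construct $M$-generic conditions $q_n\in\bbP_{\delta_n}$ with $q_{n+1}\rest\delta_n=q_n$, and $\bbP_{\delta_n}$-names for $p_n,l_n,A_n$, such that $q_n$ forces the following.
\begin{enumerate}
\item[(a)] $p_n\in M\cap\bbP/G_n$, the set $A_n\in U\cap M$ serves $(p_n,l_n)$, and $B\sm l_n\sub A_n$.
\item[(b)] If $n>0$, then $p_n\le p_{n-1}$, $l_n>l_{n-1}$, and $p_n$ forces that $(l_{n-1},l_n,B\cap[l_{n-1},l_n))$ is admissible.
\end{enumerate}
Begin with the trivial condition $q_0$, with $p_0:=p$, and with $l_0:=0$.

Given stage $n$, work in $V[G_n]$, where $q_n\in G_n$. For each $b>l_n$, choose $p^b\le p_n$ in $\bbP/G_n$ forcing that $(l_n,b,A_n\cap[l_n,b))$ is admissible. The claim holds in $V[G_{n+1}]$. Thus, strengthening $p^b$ below $\delta_{n+1}$, we may assume that $p^b\rest\delta_{n+1}$ forces that a specific set $A^b\in U$ serves $(p^b,b)$. By ($**$), there is $A\in U$ with $A\sm b\sub A^b$ for infinitely many $b$. By elementarity, these choices can be made in $M[G_n]$. Since $q_n$ is $M$-generic, the ground model objects $p^b$, $A^b$, and $A$ belong to $M$. Hence, $B$ is almost contained in $A$, and there is $b>l_n$ with $B\sm b\sub A^b$. Put
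\[
p_{n+1}:=p^b,\quad l_{n+1}:=b,\quad A_{n+1}:=A^b.
\]
The Properness Extension Lemma provides an $M$-generic $q_{n+1}$, with $q_{n+1}\rest\delta_n=q_n$, that forces $p_{n+1}\rest\delta_{n+1}\in G_{n+1}$. It forces (a) and (b) for $n+1$.

The condition $q:=\bigcup_nq_n$ forces that $p_n\rest\delta_m\in G_m$ for all $n$ and $m$. As in the proof that properness is preserved at limits, it follows that $q$ forces every $p_n$, including $p$, into the generic filter. By (b), it forces that $B$ and the numbers $l_n$ are as required.
\end{proof}

A family $\cG\sub\roth$ is \emph{groupwise dense} if it is closed under infinite almost subsets, and contains a union of infinitely many intervals from each interval partition of $\w$. The number $\fg$ is the least number of such families with empty intersection.

\begin{proof}[Proof of Theorem~\ref{thm:model}]
We use the standard facts on countable support iterations of proper forcings of cardinality continuum~\cite{Abraham}. Cardinals are preserved, $\fc\le\aleph_2$ in $V_{\w_2}$, and any $\aleph_1$ reals of $V_{\w_2}$ belong to some earlier model. No reals first appear at stages of uncountable cofinality.

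The model $V$ is good by Lemma~\ref{lem:ramsey}. By induction, using Lemmata~\ref{lem:Qstep}--\ref{lem:limit}, all models $V_\alpha$ with $\alpha\le\w_2$ are good. Thus, $U$ generates an ultrafilter in $V_{\w_2}$, and $\fu=\aleph_1$ there. The Miller reals give $\fd=\fc=\aleph_2$, and Lemma~\ref{lem:Q} gives $\ED$.

The equality $\fg=\aleph_2$ follows by Blass's argument for the Miller model~\cite{Blass89}. Let $\cG_\xi$, for $\xi<\w_1$, be groupwise dense families in $V_{\w_2}$. By the usual closing off argument~\cite[Lemma~5.10]{BS87}, there is $\alpha<\w_2$ of cofinality $\w_1$ such that each family $\cG_\xi\cap V_\alpha$ belongs to $V_\alpha$ and is groupwise dense there. At stage $\alpha$ we use Miller forcing. In $V_\alpha$, fix $\xi$ and a Miller tree $p$. Choose an interval partition $(I_n)_n$ such that every splitting node $s$ of $p$ with entries below $I_n$ has a proper splitting extension $t(s,n)$ whose new entries lie in $I_n$. Take an infinite set $E$ with $a:=\bigcup_{n\in E}I_n\in\cG_\xi$. Start at the stem, and repeatedly pass from $s$ to all nodes $t(s,n)$ with $n\in E$. This generates a condition forcing that the range of the Miller real is almost contained in $a$. By genericity, this range belongs to all families $\cG_\xi$.

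The last assertion follows from Theorem~\ref{thm:powers}(2).
\end{proof}

The inequality $\fu<\fg$ implies semifilter trichotomy~\cite[Section~9]{Blass}. Since $\fr\le\fu$ and $\fg\le\addmen$, Theorem~\ref{thm:char} applies in our model. The union of the two sets there is Menger, and its square is not, since it is mapped onto a dominating set in the following way. The two sets $X,Y$ of Theorem~\ref{thm:powers}(2) may be placed in disjoint clopen copies of the Cantor space, and then $X\times Y$ is a clopen subset of the square. We obtain the negative solutions of Problems~4.2--4.4 of~\cite{STZ}.

\begin{cor}
The conjunction of the following statements is consistent.
\begin{enumerate}
\item Semifilter trichotomy holds, and $\fr<\addmen=\fd$.
\item The Menger and Scheepers properties are equivalent for sets of reals.
\item There is a Scheepers set of reals whose square is not Menger.\qed
\end{enumerate}
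\end{cor}

\section{Applications to function spaces}

For a set of reals $X$, let $\Cp(X)$ be the set of continuous real-valued functions on $X$, topologized by pointwise convergence. This space has countable fan tightness if and only if all finite powers of $X$ are Menger~\cite{Arh}, and this holds if and only if $\Cp(X)$ is M-separable~\cite{Sch}. In the Miller model, these properties of function spaces are preserved by finite products~\cite{Z18,RZ}. The inequality $\fu<\fg$ does not suffice for that.

\begin{prop}
It is consistent with $\fu<\fg$ that there are sets of reals $X$ and $Y$ such that $\Cp(X)$ and $\Cp(Y)$ have countable fan tightness and are M-separable, while their product has neither property.
\end{prop}

\begin{proof}
Take the sets from Theorem~\ref{thm:model}. The product $\Cp(X)\times\Cp(Y)$ is homeomorphic to $\Cp(X\sqcup Y)$, and the square of the topological sum $X\sqcup Y$ has a closed copy of $X\times Y$.
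\end{proof}

\section{Comments and open problems}

If $\fd\le\fr$ and $\fd$ is regular, then the Scheepers property is not preserved by products~\cite[Theorem~2.5(4)]{STZ}. By the next proposition, regularity is not needed for this conclusion. We use the coding of Szewczak and Tsaban~\cite[Theorem~2.7]{ST}.

\begin{prop}\label{prp:singular}
If $\fd$ is singular, then there are two Scheepers sets of reals whose product is not Menger.
\end{prop}

\begin{proof}
Let $\kappa:=\operatorname{cf}(\fd)$. By Canjar's theorem~\cite{Canjar}, there are an ultrafilter $U$ and a $\le_U$-increasing, $\le_U$-cofinal sequence $(a_i)_{i<\kappa}$ in $\roth$. Let $\bigcup_{i<\kappa}D_i\sub\roth$ be dominating, with $|D_i|<\fd$ for all $i$. Write $2a:=\{2k:k\in a\}$ and $2a+1:=\{2k+1:k\in a\}$. Put
\[
y_{i,d}:=2a_i\cup(2\max\{a_i,d\}+1),\qquad Y:=\Fin\cup\{y_{i,d}:i<\kappa,\ d\in D_i\}.
\]
The set $X:=\{a_i:i<\kappa\}$ is Scheepers, since $\kappa<\fd$. The map $(a,y)\mapsto2a\oplus y$ sends $X\times Y$ onto a dominating subset of $\roth$.

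To see that $Y$ is Scheepers, let $\cU_0,\cU_1,\dotsc$ be enumerated countable covers of $Y$ by open subsets of $\PN$. The sets with at most $2n$ elements form a compact subset of $\Fin$. Thus, there are a finite family $\cF_n\sub\cU_n$ and a number $b(n)$ such that $\bigcup\cF_n$ contains every set with at most $2n$ elements below $b(n)$. In particular, it contains $y_{i,d}$ whenever $b(n)\le a_i(n)$. Take $i_0<\kappa$ such that $b\le_U a_i$ for all $i\ge i_0$.

The set $Y_0:=\Fin\cup\{y_{i,d}:i<i_0,\ d\in D_i\}$ has cardinality less than $\fd$. For a finite set $F\sub Y_0$, let $f_F(n)$ be the least $m$ such that the first $m$ members of $\cU_n$ cover $F$. For a finite set $I\sub\kappa\sm i_0$, let $B_I:=\bigcap_{i\in I}[b\le a_i]\in U$. Take $g\in\roth$ dominated by none of the functions $f_F\circ B_I$. For all $F$ and $I$, there is $n\in B_I$ with $f_F(n)\le g(n)$. After adding the first $g(n)$ members of $\cU_n$ to $\cF_n$, every finite subset of $Y$ lies in some set $\bigcup\cF_n$.
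\end{proof}

We do not know whether the hypothesis of Theorem~\ref{thm:char} suffices for finite powers. The following problem is open even in the case where $\fd\le\fr$ and $\fd$ is singular and smaller than $\fc$.

\begin{prob}
Does the inequality $\addmen\le\fr$ imply that there are two sets of reals with Menger finite powers and a non-Menger product?
\end{prob}

Near coherence of filters implies that every Scheepers set is $U$-Menger for all ultrafilters $U$~\cite{KSZ}. By Theorem~\ref{thm:char}, the next problem asks whether the same holds for Menger sets.

\begin{prob}
Does near coherence of filters imply that $\fr<\addmen$?
\end{prob}

\begin{thebibliography}{99}

\bibitem{Abraham} U. Abraham, \emph{Proper forcing}, in: Handbook of Set Theory, Springer, 2010, 333--394.

\bibitem{Arh} A. Arhangel'ski\u{\i}, \emph{Hurewicz spaces, analytic sets and fan tightness of function spaces}, Soviet Math. Dokl. \textbf{33} (1986), 396--399.

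\bibitem{Aubrey} J. Aubrey, \emph{Combinatorics for the dominating and unsplitting numbers}, J. Symbolic Logic \textbf{69} (2004), 482--498.

\bibitem{BJ} T. Bartoszy\'nski, H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{BaSh} T. Bartoszy\'nski, S. Shelah, \emph{On the density of Hausdorff ultrafilters}, in: Logic Colloquium 2004, Lecture Notes in Logic \textbf{29}, 2008.

\bibitem{Blass89} A. Blass, \emph{Applications of superperfect forcing and its relatives}, in: Set Theory and its Applications, Lecture Notes in Math. \textbf{1401}, 1989, 18--40.

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, in: Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BS87} A. Blass, S. Shelah, \emph{There may be simple $P_{\aleph_1}$- and $P_{\aleph_2}$-points and the Rudin--Keisler ordering may be downward directed}, Ann. Pure Appl. Logic \textbf{33} (1987), 213--243.

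\bibitem{BS89} A. Blass, S. Shelah, \emph{Ultrafilters with small generating sets}, Israel J. Math. \textbf{65} (1989), 259--271.

\bibitem{Cancino} J. Cancino-Manr\'iquez, \emph{$\mathcal{I}$-ultrafilters in the rational perfect set model}, J. Symbolic Logic.

\bibitem{Canjar} R. M. Canjar, \emph{Cofinalities of countable ultraproducts: the main theorem}, Notre Dame J. Formal Logic \textbf{30} (1989), 539--542.

\bibitem{DLT} C. Di Prisco, J. Llopis, S. Todorcevic, \emph{Parametrized partitions of products of finite sets}, Combinatorica \textbf{24} (2004), 209--232.

\bibitem{JMSS} W. Just, A. Miller, M. Scheepers, P. Szeptycki, \emph{The combinatorics of open covers II}, Topology Appl. \textbf{73} (1996), 241--266.

\bibitem{KSZ} M. K{\l}ad\'z-Duda, P. Szewczak, L. Zdomskyy, \emph{Productively Scheepers spaces and their relatives}, arXiv:2602.16046.

\bibitem{MR} D. Mej\'ia, U. Ramos-Garc\'ia, \emph{Preserving Ramsey ultrafilters with tree forcings}, arXiv:2611.23713.

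\bibitem{Miller} A. Miller, \emph{Rational perfect set forcing}, Contemp. Math. \textbf{31} (1984), 143--159.

\bibitem{MTZ} A. Miller, B. Tsaban, L. Zdomskyy, \emph{Selective covering properties of product spaces}, Ann. Pure Appl. Logic \textbf{165} (2014), 1034--1057.

\bibitem{RZ} D. Repov\v{s}, L. Zdomskyy, \emph{M-separable spaces of functions are productive in the Miller model}, Ann. Pure Appl. Logic \textbf{171} (2020).

\bibitem{RS} A. Ros{\l}anowski, S. Shelah, \emph{Norms on possibilities I: forcing with trees and creatures}, Mem. Amer. Math. Soc. \textbf{141} (1999).

\bibitem{Sch} M. Scheepers, \emph{Combinatorics of open covers VI: Selectors for sequences of dense sets}, Quaest. Math. \textbf{22} (1999), 109--130.

\bibitem{SchT} M. Scheepers, B. Tsaban, \emph{The combinatorics of Borel covers}, Topology Appl. \textbf{121} (2002), 357--382.

\bibitem{ST} P. Szewczak, B. Tsaban, \emph{Products of Menger spaces: a combinatorial approach}, Ann. Pure Appl. Logic \textbf{168} (2017), 1--18.

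\bibitem{STZ} P. Szewczak, B. Tsaban, L. Zdomskyy, \emph{Finite powers and products of Menger sets}, Fund. Math. \textbf{253} (2021), 257--275; arXiv:1903.03170.

\bibitem{TT} S. Todorcevic, K. Tyros, \emph{Subsets of products of finite sets of positive upper density}, arXiv:1211.3948.

\bibitem{Z05} L. Zdomskyy, \emph{A semifilter approach to selection principles}, Comment. Math. Univ. Carolin. \textbf{46} (2005), 525--539.

\bibitem{Z18} L. Zdomskyy, \emph{Products of Menger spaces in the Miller model}, Adv. Math. \textbf{335} (2018), 170--179.

\end{thebibliography}

\end{document}
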